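\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\fp}{\mathrm{fp}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}

\title{Tight Linear Sketches and Faster Fully-Dynamic Algorithms\\ for Hypergraph Spectral Sparsification}
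\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spectral sparsifier of a hypergraph is a reweighted sub-hypergraph that preserves the energy of every vector within a factor $1\pm\eps$. For hypergraphs with $n$ vertices and at most $m$ hyperedges of arity at most $r$, Khanna, Li, and Putterman gave linear sketches and dynamic algorithms for this problem that lose $\polylog(m)$ factors. Since $\log m$ can be as large as $n$, the loss can be polynomial in $n$. We remove it. With $\Ot$ hiding only powers of $\log(n/\eps)$, we obtain:
\begin{enumerate}
\item A \emph{linear sketch} of $\Ot(nr\log(m)/\eps^2)$ bits from which a spectral sparsifier is recovered in polynomial time.
\item A \emph{matching lower bound} for $\eps\ge 1/\poly(n)$, which holds for all dynamic streaming algorithms and already for cut sparsifiers. It is tight in $n$, $r$, $m$ and $\eps$ simultaneously, up to $\polylog(n)$ factors. The same instance gives a nearly tight bound for online sparsifiers.
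\item A \emph{fully dynamic} algorithm that maintains $\Ot(n/\eps^2)$ hyperedges in $\Ot(r)$ expected amortized time per update. Neither bound depends on $m$, and the update time depends only polylogarithmically on $1/\eps$.
\end{enumerate}
The algorithms rest on a new and short analysis of vertex sampling. It reads an explicit weight assignment off the sampling process, and it remains valid when parts of the hypergraph are contracted.
\end{abstract}

\section{Introduction}

Sparsification replaces a graph by a small reweighted subgraph that behaves like the original. Bencz\'ur and Karger \cite{BK96} showed that $O(n\log n/\eps^2)$ edges suffice to preserve all cuts, and later work \cite{ST11,SS11,BSS12} preserved the whole Laplacian quadratic form with as few as $O(n/\eps^2)$ edges.

For a hypergraph $H$ with weights $w_e$, the counterpart of this form is the \emph{energy}
\[
Q_H(x)=\sum_{e\in H}w_e\,Q_e(x),\qquad Q_e(x)=\max_{u,v\in e}(x_u-x_v)^2 .
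\]
A reweighted sub-hypergraph $\widetilde H$ is a \emph{$(1\pm\eps)$ spectral sparsifier} if $|Q_{\widetilde H}(x)-Q_H(x)|\le\eps Q_H(x)$ for all $x\in\R^n$. It is a \emph{cut sparsifier} if this holds for all $x\in\{0,1\}^n$. After the first constructions \cite{SY19,BST19}, spectral sparsifiers of nearly linear size were found in \cite{KKTY21}. The bound was lowered to $O(n\log n\log r/\eps^2)$ hyperedges in \cite{JLS23,Lee23}, and recently to $O(n\log n/\eps^2)$ by Liu and Zhang \cite{LZ26}.

\subsection{Sparsifiers in Restricted Models of Computation}

These constructions assume unrestricted access to the input. Graphs can also be sparsified from $\Ot(n/\eps^2)$ linear measurements \cite{AGM12,KLMMS14}, or maintained under updates in $\poly(\log n,1/\eps)$ time \cite{ADKKP16}. For hypergraphs there is an additional difficulty. The number $m$ of hyperedges can be exponential, so a factor $\log m$ can cost as much as a factor $r$. Accordingly, our $\Ot$ never hides such a factor.

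For \emph{cut} sparsifiers, Khanna, Putterman, and Sudan \cite{KPS24} gave a linear sketch of $\Ot(nr\log(m)/\eps^2)$ bits, improving on \cite{GMT15}. They also proved a lower bound of $\Omega(nr\log(m/n)/\log n)$ bits.

For \emph{spectral} sparsifiers, the closest work is that of Khanna, Li, and Putterman \cite{KLP25}. They reduced the problem to ordinary graphs by sampling vertices. This gave a sketch of $\Ot(nr\,\polylog(m)/\eps^2)$ bits, and a fully dynamic algorithm with $\Ot(n\,\polylog(m)/\eps^2)$ hyperedges and update time $\Ot(r\,\polylog(m)/\eps^2)$. Liu and Zhang \cite{LZ26} lowered the oversampling rate in that analysis to $O(\eps^{-2}\log n\log^2m)$, but this rate is still paid at each of $\log m$ levels. The dynamic algorithm of Goranci and Momeni \cite{GM25} has size $nr^3\poly(\log n,1/\eps)$ and update time $r^4\poly(\log n,1/\eps)$. To our knowledge, the extra powers of $\log m$ had been removed only when there are no deletions \cite{CWXZ25}.

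\subsection{Our Contributions}

As in \cite{KLP25}, input hypergraphs are unweighted.

\paragraph{Vertex Sampling.} We first sharpen the key technical theorem of \cite{KLP25}.

\begin{theorem}[Informal; see Theorem~\ref{thm:vs}]
Let $A$ be a hypergraph with at most $M$ hyperedges of arity $\Theta(k)$. After $O(k\log M)$ rounds of vertex sampling with oversampling rate $\lambda$, there is a weight assignment under which every unrecovered hyperedge has resistance diameter $O(1/\lambda)$. Up to an explicit error term, this remains true if an arbitrary partition of the vertices is contracted first.
\end{theorem}

The proof in \cite{KLP25} goes through minimax duality and a hierarchy of stars, and loses $\polylog(n,m)$ factors. Ours takes about two pages, and in the resistance bound it loses only a constant.

\paragraph{Linear Sketches.} Our main result is the following.

\begin{theorem}\label{thm:sketch}
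For hypergraphs on $n$ vertices with at most $m$ hyperedges of arity at most $r$, there is a linear sketch of $\Ot(nr\log(m)/\eps^2)$ bits from which, with high probability, one recovers a $(1\pm\eps)$ spectral sparsifier with $\Ot(n/\eps^2)$ hyperedges. The random seed fits in the same space, and updates and recovery take $\poly(n/\eps)$ time. In particular, the bound holds in dynamic streams.
\end{theorem}

\paragraph{Lower Bounds.} The bound of \cite{KPS24} has no dependence on $\eps$, so it leaves room for a sketch of size $\Ot(nr(\log m+\eps^{-2}))$. We show that the two factors must multiply.

\begin{theorem}\label{thm:lower}
For every integer $c\ge1$ there is $\eps_0>0$ with the following property. Let $n$ be large, $c+3\le r\le n$, $n^{-c/2}\le\eps\le\eps_0$, and $n/\eps^2\le m\le(\eu n/r)^r$.
\begin{enumerate}
\item A dynamic streaming algorithm, and in particular a linear sketch, that returns a $(1\pm\eps)$ cut sparsifier with probability $2/3$ uses
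$\Omega_c\big(\frac{nr}{\eps^2}\log\frac{\eu n}{r}\log\frac{2m\eps^2}{n}\big)$ bits.
\item An online algorithm that holds a $(1\pm\eps)$ cut sparsifier with probability $2/3$ at each time keeps $\Omega_c\big(\frac{n}{\eps^2}\log\frac{2m\eps^2}{n}\big)$ hyperedges in expectation, even if it may reweight them.
\end{enumerate}
\end{theorem}

The condition $m\le(\eu n/r)^r$ is no restriction, as there are no more hyperedges than that. The second part improves the $\Omega(n\log m/\log n)$ bound proved in \cite{KLP25}. For $m\ge(n/\eps^2)^2$ it is within a factor $O(\log n)$ of the upper bound of \cite{CWXZ25,LZ26}.

\begin{corollary}
Let $r$ and $\eps$ be as in Theorem~\ref{thm:lower}, and let $n/\eps_0^2\le m\le(\eu n/r)^r$. Then the sketching complexity of both cut and spectral sparsification is $\widetilde\Theta\big(r\cdot\min\{m,\;n\log(m)/\eps^2\}\big)$ bits.
\end{corollary}

\begin{proof}
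Sparse recovery stores the whole input in $\Ot(mr)$ bits, so Theorem~\ref{thm:sketch} gives the upper bound. For the lower bound, apply Theorem~\ref{thm:lower} with accuracy $\max\{\eps,\sqrt{n/m}\}$. When $m\ge n/\eps^2$, use $\log m=O(\log(n/\eps))\cdot\log(2m\eps^2/n)$.
\end{proof}

\paragraph{Fully Dynamic Sparsification.} In the dynamic setting, $m$ can be eliminated altogether.

\begin{theorem}\label{thm:dynamic}
Against an oblivious adversary, one can maintain a sub-hypergraph of expected size $\Ot(n/\eps^2)$ under hyperedge insertions and deletions, in expected amortized time $\Ot(r)$ per update. At each time it is a $(1\pm\eps)$ spectral sparsifier with high probability.
\end{theorem}

Reading an update already takes time $\Omega(r)$. Table~\ref{tab} compares these results with earlier ones.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
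\hline
Quantity & Previous work & This work\\
\hline\hline
Spectral sketch, bits & $\Ot(nr\,\polylog(m)/\eps^2)$ \cite{KLP25} & $\Ot(nr\log(m)/\eps^2)$\\
Sketch lower bound & $\widetilde\Omega(nr\log m)$ \cite{KPS24} & $\widetilde\Omega(nr\log(m)/\eps^2)$\\
Online lower bound & $\widetilde\Omega(n\log m)$ \cite{KLP25} & $\widetilde\Omega(n\log(m)/\eps^2)$\\
Fully dynamic, hyperedges & $\Ot(n\,\polylog(m)/\eps^2)$ \cite{KLP25} & $\Ot(n/\eps^2)$\\
Fully dynamic, update time & $\Ot(r\,\polylog(m)/\eps^2)$ \cite{KLP25} & $\Ot(r)$\\
\hline
\end{tabular}
\caption{Previous and new bounds.}\label{tab}
\end{table}

We do not determine the powers of $\log n$, and the lower bound does not cover superpolynomially small $\eps$. We also do not obtain worst-case update time, or handle the adaptive adversaries that were recently handled for graphs \cite{PYZ26}. For weighted inputs, spectral sketches need superlinear dimension even on graphs \cite{CKL22,CCY26}.

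\section{Technical Overview}

\subsection{Reading a Weight Assignment off the Process}

We follow the recursion of \cite{KLP25}: recover the important hyperedges, keep each of the others with probability $1/2$, and repeat. A halving step is safe if each hyperedge can spread one unit of weight over its pairs so that all unrecovered hyperedges have small resistance diameter. Important hyperedges are found by sampling vertices, a technique used earlier for graphs \cite{FKN21,CKL22}.

We give a pair $ab$ of a hyperedge $f$ a weight proportional to the probability, summed over all rounds, of recovering $f$ through $ab$. We add a uniform weight to this. A hyperedge is removed as soon as it is recovered, so it cannot accumulate much probability, and the weights are feasible.

To bound resistances, we condition on one extreme vertex $u$ of an unrecovered hyperedge being sampled. Edges away from $u$ then appear at a rate that the uniform weight pays for. Edges at $u$ appear about $k$ times too often. However, an electrical flow out of $u$ puts on each such edge at most that edge's own resistance. This allows us to discount the edge by its recovery probability, which is the weight we assigned to it.

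\subsection{Paying for $\log m$ Only Once}

There are $\log m$ levels, so each may use only $\Ot(nr/\eps^2)$ bits, and their errors must not add up. At level $i$ we contract the components of an independent sample of rate $2^{-i}/\poly(n/\eps)$. Only $\poly(n/\eps)$ hyperedges of the level remain visible, and each hyperedge is active in only $O(\log(n/\eps))$ levels. Contracting well-connected pieces for this purpose is an idea from the cut sketch of \cite{KPS24}. Contraction distorts energies, and the error term in Theorem~\ref{thm:vs} is what lets us use it for spectral sparsifiers.

\subsection{Lower Bounds and Dynamic Algorithms}

Our hard instance has layers of geometrically growing size, like the online lower bound of \cite{KLP25}. One marker vertex per layer lets cuts isolate that layer. An anti-concentration argument, in the spirit of \cite{ACK16}, then forces the sparsifier to reveal $\Omega(n/\eps^2)$ of its hyperedges.

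In the dynamic algorithm, each round splits its edges at random among many small graphs, instead of building a bundle of $1/\eps^2$ spanners. Each edge is then handled by a single spanner, which removes $1/\eps^2$ from the update time. To remove $m$, we set aside all but $\poly(n/\eps)$ hyperedges. These can be sampled so sparsely that we can afford to decode a sketch whenever the sample changes.

\subsection{Organization}

Section~\ref{sec:prelim} collects tools and Section~\ref{sec:vs} analyzes vertex sampling. Sections~\ref{sec:sketch}, \ref{sec:lower} and~\ref{sec:dynamic} prove Theorems~\ref{thm:sketch}, \ref{thm:lower} and~\ref{thm:dynamic}. Appendix~\ref{app} adapts the graph sketch of \cite{KLMMS14}.

\section{Preliminaries}\label{sec:prelim}

A hypergraph is a set of distinct subsets of $V=[n]$, each of size between $2$ and $r$. We may therefore assume $\log m=O(\min\{n,r\log n\})$. For a set $B$ of hyperedges, $Q_B=\sum_{e\in B}Q_e$. Inequalities between energies or quadratic forms are meant for all $x$. Logarithms are binary, and $C$ denotes a sufficiently large constant.

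Put $\nu=n/\eps$, which we assume is large. ``With high probability'' means with probability $1-\nu^{-c}$, for any constant $c$ chosen in advance. Our upper bounds use only $\nu\ge n/\eps$. A smaller failure probability, such as the $1/\poly(m)$ stated in the introduction of \cite{KLP25}, is thus obtained by increasing $\nu$, at a cost polylogarithmic in $\nu$.

A set \emph{crosses} a partition $\cP$ if it meets at least two classes. We write $G/\cP$ for the multigraph obtained by contracting each class and discarding loops, and we set
\[
\cW_\cP(x)=\sum_{\{a,b\}\text{ inside a class of }\cP}(x_a-x_b)^2 .
\]

\subsection{Effective Resistance}

For an oriented edge $f$, let $\partial_fx$ be the difference of $x$ across $f$. In an unweighted multigraph $G$, the effective resistance satisfies $1/R_G(u,v)=\min\{\sum_f(\partial_fx)^2:x_u-x_v=1\}$. We write $R_G(f)$ for the resistance between the ends of $f$.

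\begin{definition}
An edge $f$ of $G$ is \emph{$D$-essential} if the resistance between its ends in $G-f$ exceeds $D$.
\end{definition}

A $1$-essential edge has $R_G(f)>1/2$. A $D$-essential edge belongs to every spanner of stretch $D$, since no other path of length at most $D$ joins its ends.

\subsection{Linear Sketches}

A linear sketch of $H$ is the product of a random integer matrix, chosen independently of $H$, with the indicator vector of $H$. Its size is the number of bits of this product.

Let $S$ be a set of at most $U$ vertices. A \emph{slot} is a pair of vertices of $S$ together with a label in $[U]$. A \emph{labelled multigraph} is a vector $g$ of nonnegative integers indexed by the slots. The next lemma is the sketch of \cite{KLMMS14}, with the partition revealed only after sketching. We verify this version in Appendix~\ref{app}.

\begin{lemma}[Graph Sketch]\label{lem:graph}
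There is a random linear map, with coefficients in $\{0,\pm1\}$, that gives each $v\in S$ a vector $\Pi_vg$ of $\polylog(U)$ integers. It is generated in time $\poly(U)$ from a seed of $|S|\polylog(U)$ bits. Fix $g$ and a partition $\cP$ of $S$ such that $g\le1$ on all slots crossing $\cP$. Then the sums of the vectors $\Pi_vg$ over the classes of $\cP$ have entries of absolute value at most $U^3$. From these sums one can find in time $\poly(U)$, with probability at least $1-1/U$, a set of labelled edges of $g/\cP$ that has the same components as $g/\cP$ and contains all its $1$-essential edges.
\end{lemma}

\subsection{Concentration}

Let $\kappa\ge4$ be even, and let $X$ be a sum of $\kappa$-wise independent $[0,1]$-valued variables with mean $\mu$. Bellare and Rompel \cite{BR94} proved that
\begin{equation}\label{eq:br}
\Pr[|X-\mu|\ge t]\le8\big((\kappa\mu+\kappa^2)/t^2\big)^{\kappa/2}.
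\end{equation}

\begin{lemma}[Light Hyperedges]\label{lem:light}
Let $\kappa\ge Cn\log\nu$ and $\beta\le\eps^2/(C\kappa)$. Keep each $e\in H$ with probability $q_e$ and weight $1/q_e$, $\kappa$-wise independently. If $Q_e\le\beta q_eQ_H$ whenever $q_e<1$, then the result is a $(1\pm\eps/10)$ spectral sparsifier with high probability.
\end{lemma}

\begin{proof}
Fix $x$ with $Q_H(x)=1$. Each random term of the sampled energy is at most $\beta$. By \eqref{eq:br}, with $\mu\le1/\beta$ and $t=\eps/(100\beta)$, the error exceeds $\eps/100$ with probability at most $8\eu^{-\kappa}$. Take a union bound over an $(\eps/100)$-net, of size $(300/\eps)^n$, of the unit sphere of the seminorm $\sqrt{Q_H}$ modulo its kernel. The square root of the sampled energy is a seminorm vanishing on that kernel. By the triangle inequality, the estimate extends from the net to all $x$, with error at most $\eps/10$.
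\end{proof}

The next lemma is a form of the chaining bounds of \cite{BST19,KKTY21,JLS23,Lee23,LZ26}, several of which have fewer logarithms. We include a proof because we need limited independence.

\begin{lemma}[Halving]\label{lem:half}
Let $B$ be a set of at most $M$ hyperedges, where $M\ge n$. Let $\cL$ be a positive semidefinite quadratic form with $Q_e\le\theta\cL$ for all $e\in B$. If $(\sigma_e)$ are $\kappa$-wise independent uniform signs and $\kappa\ge Cn\log M$, then with probability at least $1-1/M$,
\[
\Big|\sum_{e\in B}\sigma_eQ_e\Big|\le C\sqrt\theta\,\log^{3/2}(M)\,(Q_B+\cL).
\]
\end{lemma}

\begin{proof}
Let $T=\{x:Q_B(x)+\cL(x)\le1\}$ and $\|x\|=\max_{e\in B}\sqrt{Q_e(x)/\theta}$. Each $\sqrt{Q_e}$ is a seminorm, so for $x,y\in T$,
\begin{equation}\label{eq:incr}
\sum_{e\in B}(Q_e(x)-Q_e(y))^2\le\theta\|x-y\|^2\sum_{e\in B}\big(\sqrt{Q_e(x)}+\sqrt{Q_e(y)}\big)^2\le4\theta\|x-y\|^2 .
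\end{equation}
Identify $\{\cL\le1\}$, modulo the kernel of $\cL$, with a Euclidean unit ball. Then $\|\cdot\|$ is the maximum of at most $n^2$ linear functionals of norm at most $1$. Hence $\E\|g\|=O(\sqrt{\log n})$ for a standard Gaussian $g$. The dual Sudakov inequality \cite{LT91} covers the ball by $\exp(O((\E\|g\|/t)^2))$ balls of $\|\cdot\|$-radius $t$, and a volume argument covers it by $(3/t)^n$ such balls. So for $1\le j\le J=\lceil\log M\rceil$ there are $2^{-j}$-nets $T_j\subseteq T$ with $\log|T_j|=O(\min\{4^j\log n,\,nj\})$. Put $T_0=\{0\}$.

For $x\in T$, let $x^j$ be a nearest point of $T_j$. By \eqref{eq:incr}, the vector $(Q_e(x^j)-Q_e(x^{j-1}))_e$ has Euclidean norm at most $6\sqrt\theta\,2^{-j}$. Let $p_j$ be the least even integer above $\ln(|T_j||T_{j-1}|M^2)$. Then $p_j\le\kappa$ and $p_j=O(4^j\log M)$. Apply Khintchine's and Markov's inequalities to the $p_j$-th moment. Except with probability $M^{-2}$, the signed sums of all these vectors are at most $6\eu\sqrt{\theta p_j}\,2^{-j}=O(\sqrt{\theta\log M})$ in absolute value. Sum over $j$. The remaining difference between $x^J$ and $x$ contributes at most $\sqrt M\cdot2\sqrt\theta\,2^{-J}\le2\sqrt\theta$. The lemma follows by homogeneity.
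\end{proof}

\section{Recovering Important Hyperedges by Vertex Sampling}\label{sec:vs}

\subsection{The Algorithm}

Algorithm~\ref{alg} is a variant of the procedure of \cite{KLP25}. Its parameters are a bound $M\ge\max\{|A|,3\}$, a power of two $\lambda$, and $D\ge1$. Put $J=\lceil\log(2DM)\rceil$. A \emph{cell} is a pair $(j,\ell)\in\{0,\dots,J\}\times[\lambda]$.

\begin{algorithm}[ht]
\caption{$\mathtt{Recover}(A,\cP)$}\label{alg}
\For{$k=2,4,8,\dots$ with $k\le r$}{
Let $A^1=\{e\in A:k\le|e|<2k\}$, $p=1/(2k)$ and $N=\lceil1200Dk\ln M\rceil$.\\
\For{$t=1,\dots,N$}{
Form $S_t$ by keeping each vertex independently with probability $p$.\\
Take one edge $e\cap S_t$ for each $e\in A^t$ with $|e\cap S_t|=2$. Contract $\cP$ to get $G_t$.\\
Send each hyperedge, pairwise independently, to cell $(j,\ell)$ with probability $2^{-j-1}/\lambda$, and to no cell with the remaining probability.\\
Let $F^t\subseteq A^t$ be any set containing each hyperedge whose edge is $D$-essential in the subgraph of $G_t$ formed by its cell.\\
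Let $A^{t+1}=A^t\setminus F^t$.
}}
\Return{the union $F$ of all the sets $F^t$.}
\end{algorithm}

The choice of $F^t$ may be randomized, provided that it is independent of the randomness of later rounds.

\begin{theorem}[Key Technical Theorem]\label{thm:vs}
With probability at least $1-(\log r)/M$, there is a Laplacian quadratic form $\cL\le Q_A$ such that every $e\in A\setminus F$ satisfies
\[
Q_e\le\frac{384}{\lambda}\,\cL+2n\,\cW_\cP .
\]
\end{theorem}

\subsection{Discounting the Edges at One Vertex}

\begin{lemma}\label{lem:local}
Let $G$ be a loopless multigraph with $R_G(u,v)\le1/\lambda$. Let $\omega_f=\min\{1,\lambda R_G(f)\}$ for edges $f$ at $u$, and $\omega_f=1$ for all other edges. Then for all $x$,
\[
(x_u-x_v)^2\le\frac2\lambda\sum_f\omega_f(\partial_fx)^2 .
\]
\end{lemma}

\begin{proof}
Restrict to the component of $u$. Let $y$ be the potential of a unit current from $v$ to $u$, with $y_u=0$. An edge $f=ua$ carries current $y_a\ge0$, and these currents sum to $1$. The maximum principle gives $y_a\le y_v\le1/\lambda$. By reciprocity, $y_a$ is also the potential of $v$ under a unit current from $a$ to $u$, so $y_a\le R_G(f)$. Thus $y_a\le\omega_f/\lambda$, and
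\[
\sum_f\frac{(\partial_fy)^2}{\omega_f}\le\sum_{f\not\ni u}(\partial_fy)^2+\frac1\lambda\sum_{f=ua}y_a\le\frac2\lambda .
\]
Now apply Cauchy--Schwarz to $x_v-x_u=\sum_f\partial_fy\,\partial_fx$.
\end{proof}

\subsection{Proof of the Key Technical Theorem}

It suffices to treat one value of $k$ with failure probability $1/M$, since the forms $\cL$ for different $k$ can be added. Let $\cF_t$ be the history up to the end of round $t$. Put $\pi_t(f)=\min\{1,\lambda R_{G_t}(f)\}$ if the hyperedge $f$ has an edge in $G_t$, and $\pi_t(f)=0$ otherwise. For a pair $ab\subseteq f$, define
\[
h_t(f,ab)=\E\big[\one[f\cap S_t=ab]\,\pi_t(f)\;\big|\;\cF_{t-1}\big],\qquad h_t(f)=\sum_{ab\subseteq f}h_t(f,ab).
\]
Note that $h_t(f)\le1$, and that $h_t(f)=0$ if $f\notin A^t$.

\begin{claim}\label{clm:hazard}
$\Pr[f\in F^t\mid\cF_{t-1}]\ge h_t(f)/(11D)$.
\end{claim}

\begin{proof}
Condition also on $S_t$, and suppose that $f$ has an edge in $G_t$, of resistance $R$. Then $R\ge1/M$, so there is $j\le J$ with $\pi_t(f)/(4D)<2^{-j}\le\pi_t(f)/(2D)$. With probability $2^{-j-1}$, the cell of $f$ has first coordinate $j$. Condition on any such cell.

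Fix $x$ with $\partial_fx=1$ and energy $1/R$ in $G_t$. By pairwise independence, the other edges of the cell have expected energy at most $2^{-j-1}/(\lambda R)\le1/(4D)$. With probability at least $3/4$ their energy is below $1/D$, and then $f$ is $D$-essential. So $f$ is recovered with probability at least $3\pi_t(f)/(32D)$. Average over $S_t$.
\end{proof}

\begin{claim}\label{clm:load}
With probability at least $1-1/M$, every $f$ satisfies $\sum_th_t(f)\le Np/24$.
\end{claim}

\begin{proof}
Let $Z_t=\one[f\in A^{t+1}]\exp\big(\sum_{s\le t}h_s(f)/(11D)\big)$. By Claim~\ref{clm:hazard} and $(1-a)\eu^a\le1$, this is a nonnegative supermartingale with $Z_0=1$. It therefore ever reaches $M^2$ with probability at most $M^{-2}$. Suppose it does not, and let $t$ be the last round with $f\in A^t$. From $Z_{t-1}<M^2$ we get $\sum_sh_s(f)\le22D\ln M+1\le Np/24$. Take a union bound over $f$.
\end{proof}

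Assume the event of Claim~\ref{clm:load}. The weight assignment is
\[
z(f,ab)=p^2+\frac1{Np}\sum_{t=1}^Nh_t(f,ab),\qquad
\cL(x)=\sum_{f\in A^1}\sum_{ab\subseteq f}z(f,ab)(x_a-x_b)^2 .
\]
The weights of one hyperedge sum to at most $1/2+1/24$, so $\cL\le Q_{A^1}$.

\begin{claim}\label{clm:const}
If $e\in A^{N+1}$ and $x$ is constant on the classes of $\cP$, then $Q_e(x)\le192\,\cL(x)/\lambda$.
\end{claim}

\begin{proof}
Assume $Q_e(x)>0$. Each value of $x$ on $e$ is at distance at least $\sqrt{Q_e(x)}/2$ from the minimum or from the maximum. So there are $u\in e$ and $W\subseteq e\setminus\{u\}$, with $|W|\ge k/2$, such that $(x_u-x_v)^2\ge Q_e(x)/4$ for all $v\in W$.

Call round $t$ \emph{good} if $e\cap S_t=\{u,v\}$ for some $v\in W$, and $R_{G_t}(e)\le1/\lambda$. The first condition has probability $|W|p^2(1-p)^{|e|-2}\ge p/12$. If it holds and the second fails, then $\pi_t(e)=1$. Hence $\rho_t=\Pr[t\text{ is good}\mid\cF_{t-1}]$ is at least $p/12-h_t(e)$, and $\sum_t\rho_t\ge Np/24$.

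In a good round, apply Lemma~\ref{lem:local} to $G_t$ at the class of $u$, and raise $\omega_f$ to $1$ whenever $u\notin f\cap S_t$. This gives
\[
\one[t\text{ is good}]\,\frac{Q_e(x)}4\le\frac2\lambda\,\one[u\in S_t]\sum_{f\in A^t}\sum_{ab\subseteq f}\one[f\cap S_t=ab]\,\omega_{f,ab}\,(x_a-x_b)^2,
\]
where $\omega_{f,ab}=\pi_t(f)$ if $u\in ab$, and $\omega_{f,ab}=1$ otherwise. Take expectations given $\cF_{t-1}$. A term with $u\in ab$ gets coefficient $h_t(f,ab)$. A term with $u\notin ab$ needs three distinct vertices to be sampled, so it gets coefficient at most $p^3$. Therefore
\[
\rho_t\,\frac{Q_e(x)}4\le\frac2\lambda\sum_{f\in A^1}\sum_{ab\subseteq f}\big(p^3+h_t(f,ab)\big)(x_a-x_b)^2 .
\]
For every history, this inequality holds for all $x$ at once. Summing over $t$ gives $\frac{Np}{96}Q_e(x)\le\frac{2Np}{\lambda}\cL(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vs}]
Let $x$ be arbitrary. On each class of $\cP$, the values of $x$ span an interval. Let $\Omega$ be the union of these intervals. By Cauchy--Schwarz, its length satisfies $|\Omega|^2\le n\cW_\cP(x)$. Collapse $\Omega$ by setting $\bar x_v=\int_0^{x_v}\one[s\notin\Omega]\,ds$. Then $\bar x$ is constant on classes, and
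\[
|\bar x_a-\bar x_b|\le|x_a-x_b|\le|\bar x_a-\bar x_b|+|\Omega| .
\]
Hence $\cL(\bar x)\le\cL(x)$ and $Q_e(x)\le2Q_e(\bar x)+2n\cW_\cP(x)$. Apply Claim~\ref{clm:const} to $\bar x$.
\end{proof}

\section{The Linear Sketch}\label{sec:sketch}

Choose a large constant $c_1$, and then a much larger constant $c_2$. Set
\[
\Gamma=\nu^{c_1},\quad K=\lceil c_2\log\nu\rceil,\quad M=4^K,\quad I=\lceil\log m\rceil+K,\quad \kappa=\Theta(nK),\quad\lambda=\Theta(K^7/\eps^2),
\]
with large constants in $\kappa$ and $\lambda$. Then $\Gamma\ge C\kappa$, and $2^K/\Gamma$ exceeds any fixed power of $\nu$ that we need. Note that $I=O(n+K)$. Throughout this section, $D=1$ and $U=(n+1)M^3$.

Let $b_1,\dots,b_I$ be independent hash functions, each assigning $\kappa$-wise independent uniform bits to hyperedges. Put $H_i=\{e\in H:b_1(e)=\dots=b_i(e)=1\}$. Let $H'_0\supseteq H'_1\supseteq\cdots$ be an independent copy of this sequence. With high probability $H_I=H'_I=\emptyset$, and we count the opposite as a failure.

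\subsection{The Partitions}

Let $\cP_j$ be the partition of $V$ into the components of $H'_j$. For $j\ge I$ it consists of singletons. The first statement below is a form of the sampling lemma of \cite{KKT95}.

\begin{claim}\label{clm:part}
With high probability, the following hold for all $j$.
\begin{enumerate}
\item[(a)] At most $2^j\Gamma$ hyperedges of $H$ cross $\cP_j$.
\item[(b)] At most $3\Gamma$ hyperedges of $H'_j$ cross $\cP_{j+1}$.
\item[(c)] If $u,v$ lie in one class of $\cP_j$, then $(x_u-x_v)^2\le2^{-j}\Gamma\,Q_H(x)$ for all $x$.
\end{enumerate}
\end{claim}

\begin{proof}
Only $j<I$ needs proof. For a fixed partition, let $X$ count the crossing hyperedges in $H'_j$, and let $\mu=\E X$. By \eqref{eq:br}, $|X-\mu|<\max\{\mu,\Gamma\}/2$ except with probability $8\eu^{-\kappa}$. So with high probability this holds for all $j<I$ and all of the at most $n^n$ partitions. For $\cP_j$ we have $X=0$, so $\mu<\Gamma$, which is (a). For $\cP_{j+1}$, part (a) gives $\mu\le2\Gamma$, and (b) follows.

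For (c), suppose that a minimum $u$--$v$ cut of $H$ has fewer than $2^jn^2/\Gamma$ hyperedges. Then $u$ and $v$ are connected in $H'_j$ with probability less than $n^2/\Gamma$. So with high probability, all pairs inside classes of $\cP_j$ have connectivity at least $2^jn^2/\Gamma$. Between $x_u$ and $x_v$, some two consecutive values of $x$ differ by at least $|x_u-x_v|/n$. Each hyperedge in the corresponding threshold cut has energy at least $(x_u-x_v)^2/n^2$, which proves (c).
\end{proof}

We condition on these events. For $0\le j<I$, let $E_j$ be the set of hyperedges of $H$ that cross $\cP_{j+1}$ but not $\cP_j$. These sets partition $H$, and
\begin{equation}\label{eq:classes}
|E_0\cup\dots\cup E_j|\le2^{j+1}\Gamma,\qquad Q_e\le2^{-j}\Gamma\,Q_H\quad(e\in E_j).
\end{equation}

\subsection{The Sampling Procedure}

For $i=0,\dots,I-1$, the decoder will compute
\[
F_i=\mathtt{Recover}(A_i,\cP_{i+K+1}),\quad\text{where}\quad
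A_i=\Big(H_i\cap\bigcup_{j\le i+K}E_j\Big)\setminus\bigcup_{i'<i}F_{i'} .
\]
Thus $A_i$ consists of the unrecovered hyperedges of $H_i$ that cross $\cP_{i+K+1}$. Let $\widehat H=\bigcup_i2^i\cdot F_i$.

\begin{claim}\label{clm:window}
With high probability, for all $i$, we have $|A_i|\le M$, and $A_i$ meets $E_j$ only if $i-K<j\le i+K$.
\end{claim}

\begin{proof}
By \eqref{eq:classes}, the expected number of hyperedges of $H_i$ in sets $E_j$ with $j\le i+K$ is at most $2^{K+1}\Gamma$. For $j\le i-K$ it is at most $2^{1-K}\Gamma$. Apply Markov's inequality and a union bound over $i$.
\end{proof}

\begin{lemma}\label{lem:accuracy}
With high probability, $\widehat H$ is a $(1\pm0.3\eps)$ spectral sparsifier of $H$.
\end{lemma}

\begin{proof}
The set $E_j$ becomes visible at level $a_j=\max\{0,j-K\}$. For $a_j\le i\le I$, with $A_I=\emptyset$, its running estimate is
\[
Y_{j,i}=\sum_{i'<i}2^{i'}Q_{F_{i'}\cap E_j}+2^iQ_{A_i\cap E_j}.
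\]
We have $Q_{\widehat H}=\sum_jY_{j,I}$. The initial sum $\sum_jY_{j,a_j}$ results from sampling each $E_j$ at rate $2^{-a_j}$. By \eqref{eq:classes} and Lemma~\ref{lem:light} with $\beta=2^{-K}\Gamma$, it lies within $0.1\eps Q_H$ of $Q_H$. It remains to bound $\Delta=\sum_j\sum_{i\ge a_j}|Y_{j,i+1}-Y_{j,i}|$.

Each increment is a signed sum,
\[
Y_{j,i+1}-Y_{j,i}=2^i\sum_{e\in(A_i\setminus F_i)\cap E_j}(2b_{i+1}(e)-1)\,Q_e ,
\]
and $b_{i+1}$ is independent of everything done up to level $i$. Write $\cW=\cW_{\cP_{i+K+1}}$. Theorem~\ref{thm:vs} gives a form $\cL\le Q_{A_i}$ with $Q_e\le\frac{384}{\lambda}(\cL+\lambda n\cW)$ for all $e\in A_i\setminus F_i$. By Claim~\ref{clm:part}(c),
\[
2^i\lambda n\cW\le2^{-K}\lambda n^3\Gamma\,Q_H\le Q_H/I .
\]
Apply Lemma~\ref{lem:half} to each pair $(i,j)$. By the choice of $\lambda$, with high probability all pairs satisfy
\[
|Y_{j,i+1}-Y_{j,i}|\le\frac{\eps}{100K^2}\Big(2\cdot2^iQ_{A_i}+\frac{Q_H}{I}\Big).
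\]

By Claim~\ref{clm:window}, at most $2K$ increments are nonzero for each $i$. Also, each $E_j$ meets at most $2K$ of the sets $A_i$, so
\[
\sum_i2^iQ_{A_i}\le2K\sum_j\max_iY_{j,i}\le2K(2Q_H+\Delta).
\]
Combining these bounds,
\[
\Delta\le2K\cdot\frac{\eps}{100K^2}\big(4K(2Q_H+\Delta)+Q_H\big)\le\frac\eps{100}(18Q_H+8\Delta).
\]
Hence $\Delta\le0.2\eps Q_H$.
\end{proof}

\subsection{Construction and Recovery}

A \emph{fingerprint} $\fp$ is a pairwise independent hash function from hyperedges to $[M^3]$. It is injective on a fixed set of at most $M$ hyperedges with probability at least $1-1/M$. Let $e[s]$ be the $s$-th smallest vertex of $e$, or $0$ if $s>|e|$. The \emph{star} of $e$ consists of the pairs $\{e[1],v\}$ for the other vertices $v\in e$. The sketch has two parts, built from independent copies of Lemma~\ref{lem:graph}.

\begin{enumerate}
\item For each $j<I$, draw a fingerprint. Sketch the multigraph that contains the star of every $e\in H'_j$, labelled by $\fp(e)$.
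\item For each $i<I$, draw all the vertex samples and cell assignments of Algorithm~\ref{alg}, and one fingerprint per round. For each round, each cell and each $s\in[r]$, sketch the following multigraph on $S_t$. It has an edge $e\cap S_t$ labelled $(\fp(e),e[s])$ for every $e\in H_i$ of that arity class and cell with $|e\cap S_t|=2$.
\end{enumerate}

In the second part we pack the $r$ sketches of a cell into one, by multiplying the $s$-th by $(4U^3)^{s-1}$ and adding them. The decoder needs only class sums, whose entries are at most $U^3$ in absolute value, so it can unpack them.

\begin{claim}\label{clm:decode}
With high probability, $\widehat H$ can be computed from the sketch in time $\poly(\nu)$.
\end{claim}

\begin{proof}
We find $\cP_{I-1},\dots,\cP_0$ in this order. Given $\cP_{j+1}$, only hyperedges that cross it can occupy crossing slots. By Claim~\ref{clm:part}(b), there are at most $3\Gamma\le M$ of them, so their fingerprints are distinct with high probability. Lemma~\ref{lem:graph} then gives the components of $H'_j$ after contracting $\cP_{j+1}$, and these determine $\cP_j$.

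Next we go through the levels and rounds in order. Before opening a round of level $i$, we subtract from its sketches the contributions of all hyperedges recovered so far. After contraction of $\cP_{i+K+1}$, the $r$ multigraphs of a cell are all equal, apart from their labels, to that cell's subgraph of $G_t$. At most $M$ hyperedges are involved, so their fingerprints are distinct with high probability. Every $1$-essential edge is returned by all $r$ sketches. We match labels by fingerprint, read off $e[1],\dots,e[r]$, and let $F^t$ be the set of hyperedges that we assemble completely. This is a valid choice in Algorithm~\ref{alg}.

To bound the failure probability, consider the run in which every failed decoding is replaced by a correct answer. In that run, the hyperedges and the partition presented to a round are independent of its fingerprint and its sketch seeds. Each graph sketch therefore fails with probability $O(1/M)$. The number of graph sketches is $\Ot(\nu^5)$, so with high probability the actual run coincides with this one.
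\end{proof}

\begin{claim}\label{clm:space}
The sketch and its seed take $\Ot(nr\log(m)/\eps^2)$ bits.
\end{claim}

\begin{proof}
For each $i$ and $k$, the sum $\sum_t|S_t|$ has mean $Npn=\Theta(n\log M)$. We declare failure if it exceeds twice its mean, which is unlikely by a Chernoff bound. There are $\Ot(\lambda)$ cells per round, so each level stores $\Ot(\lambda n)=\Ot(n/\eps^2)$ integers. Each has $O(r\log U+\log m)=\Ot(r)$ bits, and there are $I=\Ot(\log m)$ levels.

The seeds of the graph sketches take $\Ot(r\lambda n)$ bits per level. A hyperedge has an $O(r\log n)$-bit name, so each $\kappa$-wise independent function takes $\Ot(nr)$ bits. Each of the $\Ot(r)$ rounds of a level needs $\Ot(r)$ bits for its two pairwise independent functions. The vertex samples are stored explicitly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sketch}]
Compute $\widehat H$ by Claim~\ref{clm:decode}. It has at most $IM$ hyperedges, and Lemma~\ref{lem:accuracy} bounds its error. Every weighted hypergraph has a $(1\pm\eps/2)$ spectral sparsifier with $\Ot(n/\eps^2)$ hyperedges, computable in randomized polynomial time \cite{JLS23}. We output such a sparsifier of $\widehat H$. The space bound is Claim~\ref{clm:space}. In a stream, we keep each counter modulo a power of two that exceeds twice its largest possible final magnitude.
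\end{proof}

\section{Streaming and Online Lower Bounds}\label{sec:lower}

\subsection{The Hard Instance}

Let $a=\lfloor n/4\rfloor$. Choose disjoint vertex sets $V_0$, $Y=\{y_0,\dots,y_{a-1}\}$ and $Z$, each of size $a$, and $V_1,\dots,V_c$, each of size $\lfloor n/(4c)\rfloor$. Put
\[
\alpha=\min\{(8c)^{-c},\,36^{-c}/256\},\qquad\eps_0=\sqrt\alpha,\qquad d=\lfloor\alpha/\eps^2\rfloor\ge1 .
\]
Since $\eps\ge n^{-c/2}$, we can fix a set $\mathcal T\subseteq V_1\times\dots\times V_c$ of size $d$. A \emph{type} is a pair $(u,\tau)\in V_0\times\mathcal T$.

A \emph{tag} is a subset of $Z$ of size $s=\min\{r-c-2,\lfloor n/8\rfloor\}\ge1$. The number $\Lambda=\binom as$ of tags satisfies $\log\Lambda=\Omega_c(r\log(\eu n/r))$, which is also $\Omega_c(\log m)$. Let
\[
L=\min\big\{\lfloor\log(m/(ad))\rfloor,\ \lceil\tfrac12\log\Lambda\rceil\big\}.
\]
Then $L\le a$ and $L=\Omega_c(\log(2m\eps^2/n))$.

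For $0\le j<L$, the \emph{layer} $X_j$ is drawn as follows. Independently for each type $(u,\tau)$, choose a uniformly random set of $2^j\le\sqrt\Lambda$ tags. For each chosen tag $z$, include the hyperedge $\{u\}\cup\tau\cup\{y_j\}\cup z$. The layers are independent. Together they contain fewer than $2^Lad\le m$ hyperedges, of arity at most $r$.

\subsection{Analysis}

\begin{claim}\label{clm:types}
Every $(1\pm\eps)$ cut sparsifier of $X_0\cup\dots\cup X_j$ contains hyperedges of $X_j$ of at least $ad/2$ different types.
\end{claim}

\begin{proof}
Let $\delta(u,\tau)$ be the total weight that the sparsifier gives to type $(u,\tau)$ in layer $j$, minus $2^j$. Let $S\subseteq V_0\cup\dots\cup V_c$. Every hyperedge meets $Z$. So, in the hypergraph and in the sparsifier alike, the cut $S\cup\{y_j\}$ exceeds the cut $S$ by exactly the weight of the layer-$j$ hyperedges disjoint from $S$. Both cuts have true value at most $2^{j+1}ad$. Writing $\xi_v=\one[v\notin S]$, we get
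\[
\Big|\sum_{u\in V_0}\xi_u\,g_u(\xi)\Big|\le4\eps2^jad,\qquad\text{where }g_u(\xi)=\sum_{\tau\in\mathcal T}\delta(u,\tau)\prod_{v\in\tau}\xi_v .
\]
The $g_u$ do not depend on the coordinates in $V_0$. Choose these coordinates to select first the positive and then the negative terms. This gives $\sum_u|g_u(\xi)|\le8\eps2^jad$ for every $\xi$.

Now let $\xi$ be uniformly random. The polynomial $g_u$ has degree at most $c$, and its Fourier coefficient at $\tau$ is $\pm2^{-c}\delta(u,\tau)$. If $d_u\le d$ types at $u$ are missing from the sparsifier, then $\|g_u\|_2\ge2^{-c}2^j\sqrt{d_u}$. Bonami's inequality $\|g_u\|_4\le3^{c/2}\|g_u\|_2$ \cite{OD14} and H\"older's inequality give $\|g_u\|_1\ge3^{-c}\|g_u\|_2$. Since $\sqrt{d_u}\ge d_u/\sqrt d$, we conclude that
\[
\sum_ud_u\le8\cdot6^c\,\eps\sqrt d\cdot ad\le ad/2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
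For the online bound, insert the layers in increasing order. By Claim~\ref{clm:types}, each layer contributes at least $ad/2$ retained hyperedges with probability at least $2/3$. The expected total is at least $Lad/3$.

For the streaming bound, let $\rho$ be the algorithm's random string, and let $W$ be its memory after all layers are inserted. Fix $j$. Given $W$, $\rho$ and $X_{>j}$, we can continue the stream by deleting the layers above $j$. By Claim~\ref{clm:types}, we can extract from the output a list of $\lceil ad/2\rceil$ hyperedges of distinct types that lies in $X_j$ with probability at least $2/3$.

A list that is independent of $X_j$ does so with probability at most $(2^j/\Lambda)^{ad/2}\le\Lambda^{-ad/4}$. Moreover, $X_j$ is independent of $(X_{>j},\rho)$. The data processing inequality for relative entropy therefore bounds the mutual information from below:
\[
\mathrm I(W;X_j\mid X_{>j},\rho)\ge\frac23\cdot\frac{ad}4\log\Lambda-1 .
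\]
By the chain rule, these terms sum over $j$ to at most the entropy of $W$. So $W$ has $\Omega(Lad\log\Lambda)$ bits, which is the claimed bound.
\end{proof}

\section{The Fully Dynamic Algorithm}\label{sec:dynamic}

We work in the word RAM, where a word holds a pointer or a weight, and we use hash tables. The hypergraph is initially empty, and the algorithm reports the changes to its sparsifier after each update. We use the following result of \cite{ADKKP16}, which builds on \cite{BKS12}.

\begin{theorem}[\cite{ADKKP16}]\label{thm:spanner}
Consider a simple graph with $n'\le n$ vertices and $m'$ edges under oblivious deletions. One can maintain a spanner of stretch $O(\log n)$ and expected size $O(n'\log^3n)$, in expected total time $O(m'\log^3n)$. An edge leaves the spanner only when it is deleted from the graph.
\end{theorem}

\subsection{Polynomially Many Hyperedges}

\begin{lemma}\label{lem:small}
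Theorem~\ref{thm:dynamic} holds if the hypergraph never has more than $M=\nu^{O(1)}$ hyperedges.
\end{lemma}

\begin{proof}
We may assume that $M$ is a large power of $\nu$. We first handle deletions only.

\emph{The data structure.} Let $D=O(\log n)$ be the stretch in Theorem~\ref{thm:spanner}, let $\lambda=\Theta(\eps^{-2}\log^5M)$, and let $\cP$ consist of singletons. Put $A_0=H$. For $i\le2\lceil\log M\rceil$, let $F_i=\mathtt{Recover}(A_i,\cP)$, and let $A_{i+1}$ keep each hyperedge of $A_i\setminus F_i$ with probability $1/2$. All samples and cells are fixed at initialization, with full independence. The output is $\bigcup_i2^i\cdot F_i$.

In each nonempty cell, we maintain a spanner of the underlying simple graph, together with lists of parallel edges. For each spanner edge we \emph{designate} one parallel copy, and we replace it only when that copy is deleted. The set $F^t$ consists of the hyperedges with a designated edge in round $t$.

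A hyperedge leaves $F^t$ only when it leaves $A^t$. By induction over levels and rounds, every set $A^t$ therefore only shrinks over time. We propagate an update through the rounds in order, using a priority queue, and within a round in a fixed order of the hyperedges. The deletions seen by a spanner are then independent of its own random choices.

\emph{Correctness.} Fix a time. A $D$-essential edge has no parallel copy and lies in the spanner, so it is designated. Hence the current sets $F^t$ form a valid run of Algorithm~\ref{alg}. Let $Y_i=\sum_{i'<i}2^{i'}Q_{F_{i'}}+2^iQ_{A_i}$. By Theorem~\ref{thm:vs} and Lemma~\ref{lem:half}, $|Y_{i+1}-Y_i|\le\eps Y_i/(C\log M)$ for all $i$ with high probability. The last $A_i$ is empty with high probability, so the output is a $(1\pm\eps)$ sparsifier.

\emph{Size and time.} The cells have $\Ot(\lambda n)$ vertices in total in expectation, which bounds the expected size by $\Ot(n/\eps^2)$. For each level and each $k$, we draw for every non-isolated vertex the list of rounds that sample it. This list has expected length $Np=\Ot(1)$. Merging these lists gives all nonempty sets $e\cap S_t$ in expected time $\Ot(|e|)$.

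A hyperedge has at most one edge per round, and that edge lies in at most one cell. So it has $\Ot(r)$ edges in all, independently of $\lambda$. Each edge is created once and deleted at most once, at expected amortized cost $\Ot(1)$. A hyperedge enters the output at most once and changes weight $O(\log M)$ times. The expected total time is thus $\Ot(r)$ per hyperedge.

\emph{Insertions.} We use the standard binary counter reduction \cite{ADKKP16}. The hyperedges are split into buckets $j=0,\dots,\lceil\log M\rceil$, each with its own decremental structure. Bucket $j$ has at most $2^j$ hyperedges. It is rebuilt with fresh randomness, absorbing the smaller buckets, at most once per $2^j$ insertions. The union of the sparsifiers is a sparsifier, and size and time grow by a factor $O(\log M)$.
\end{proof}

\subsection{Arbitrarily Many Hyperedges}

The per-pair quotas below resemble the coresets used for directed hypergraphs in \cite{OST23,FGM26}.

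\begin{proof}[Proof of Theorem~\ref{thm:dynamic}]
Take the sketch of Theorem~\ref{thm:sketch} with accuracy $\eps/2$ and $m=2^n$. Let $\nu^{c_3}$ bound the time to initialize, update and decode it. We discard any decoded output that exceeds the size bound of that theorem. Put $\Lambda=\lceil\nu^{c_3+3}\rceil$.

We split the hyperedges into \emph{low} and \emph{high} ones. Each low hyperedge is charged to one pair in its star, and no pair is charged more than $\Lambda$ times. We maintain the invariant that every pair in the star of a high hyperedge is charged exactly $\Lambda$ times.

A new hyperedge becomes low if some pair in its star has room, and high otherwise. When a low hyperedge charged to $ab$ is deleted, we look for a high hyperedge whose star contains $ab$. If there is one, we make it low and charge it to $ab$. With one list of high hyperedges per pair, an update takes expected time $\Ot(r)$. It changes each part by at most two hyperedges, and the split is determined by the update sequence alone.

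There are at most $\Lambda n^2$ low hyperedges, and we sparsify them by Lemma~\ref{lem:small} with accuracy $\eps/2$. For a high hyperedge $e$, the invariant gives
\[
Q_e(x)\le4\max_{ab\in\mathrm{star}(e)}(x_a-x_b)^2\le4Q_H(x)/\Lambda .
\]
Sample each hyperedge with probability $q=\Theta(n\log\nu/(\eps^2\Lambda))$ when it becomes high. By Lemma~\ref{lem:light}, at any fixed time the low hyperedges and the reweighted sample form a $(1\pm\eps/10)$ sparsifier with high probability.

We store the sample in the sketch, which we initialize at its first use. Whenever the sample changes, we decode the sketch, multiply the weights by $1/q$, and replace this part of the output. An update changes the sample with probability $O(q)$, so the expected cost is $O(q\nu^{c_3})=O(1)$. The two parts together have expected size $\Ot(n/\eps^2)$, and their error is at most $\eps$.
\end{proof}

\appendix

\section{The Graph Sketch under Contraction}\label{app}

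We prove Lemma~\ref{lem:graph}, assuming that $U$ is large. The argument is that of \cite{KLMMS14}. We repeat it to check that it tolerates labels and a partition chosen after sketching.

Orient each slot $s$, and let $\chi_s\in\R^{\cP}$ be its incidence vector after contraction. Let $B$ be the matrix with rows $g_s\chi_s^\top$. For a row vector $w$ with entries in $\{0,\pm1\}$, let vertex $v$ store the sum of $\pm w_sg_s$ over the slots at $v$, with the sign given by the orientation. In a class sum, the slots inside the class cancel, whatever their multiplicity. So the class sums equal $wB$. There are at most $U^3/2$ slots, so the entries of $wB$ are at most $U^3$ in absolute value.

\paragraph{The chain.} Let $\gamma_i=2^{-i}U^3$ and $T_i=B^\top B+\gamma_i\mathrm{Id}$. We maintain a reweighted subgraph whose Laplacian plus $\gamma_i\mathrm{Id}$, denoted $\widetilde T$, satisfies $\frac12T_i\preceq\widetilde T\preceq\frac32T_i$. For $i=0$ the empty subgraph works.

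For each step $i$ and each $j=O(\log U)$, let $D_j$ be a fresh diagonal matrix that keeps each slot independently with probability $2^{-j}$. We store a CountSketch \cite{CCF04} of $D_jB$ with $O(\log U)$ buckets and $O(\log U)$ repetitions. For any fixed $x$ and any fixed coordinate, it estimates that coordinate of $D_jBx$ within $\|D_jBx\|_2/\sqrt{C'\log U}$, except with probability $U^{-10}$. Here $C'$ is a constant that we may choose.

\paragraph{One step.} For each crossing slot $s$, let $x=\widetilde T^{-1}\chi_s$ and $\tau_s=\chi_s^\top x=\Omega(U^{-3})$. Let $2^{-j}$ be the least power of two that is at least $\min\{1,C\tau_s\log U\}$.

The vector $x$ is the potential of a unit current between the ends of $s$, in a network with one extra vertex. By the maximum principle, every entry of $Bx$ is at most $\tau_s$ in absolute value. Also $\|Bx\|_2^2\le x^\top T_ix\le2\tau_s$. Hence $\E\|D_jBx\|_2^2\le4C\tau_s^2\log U$. A Chernoff bound gives $\|D_jBx\|_2^2=O(\tau_s^2\log U)$ except with probability $U^{-10}$.

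Coordinate $s$ of $D_jBx$ equals $\tau_s$ if the slot is present and kept by $D_j$, and it is $0$ otherwise. For large $C'$ the CountSketch distinguishes these cases. In the first case we select $s$ with weight $2^j$.

The present slots are thus selected independently. Since $T_{i+1}\succeq\widetilde T/3$, the probability for $s$ is at least $\min\{1,\frac C3\log U\cdot\chi_s^\top T_{i+1}^{-1}\chi_s\}$. By the matrix Chernoff bound \cite{Tro12}, the selected subgraph satisfies the invariant for $i+1$, except with probability $U^{-10}$.

\paragraph{The output.} Return the edges selected in the first step with $\gamma_i\le U^{-3}$. The nonzero eigenvalues of $B^\top B$ are at least $U^{-2}$. So an edge of resistance at least $1/2$ has $\tau_s\ge1/6$. It is treated with $j=0$, and is therefore selected.

Let $X$ be a component of the selected subgraph. The invariant gives $\one_X^\top B^\top B\one_X\le2\gamma_{i+1}|X|<1$. Hence no edge of $g/\cP$ leaves $X$, and the components agree.

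\paragraph{Randomness.} The CountSketches use pairwise independent hashing, which has short seeds. The decoder never reads the matrices $D_j$. For fixed $g$, $\cP$ and CountSketch seeds, the class sums can be computed in one pass over the slots, reading the entries of the $D_j$ once and using $|S|\polylog(U)$ bits of memory. We may therefore draw these entries from Nisan's generator \cite{Nis92}, with a seed of $|S|\polylog(U)$ bits, and change the success probability by at most $U^{-10}$. A union bound over the slots and the $O(\log U)$ steps completes the proof. \qed

\end{document}
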